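\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\kb}{{\bar k}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
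\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\id}{id}

\title{Hilbert's Fourteenth Problem over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Over a field, many infinite groups have a finitely generated ring of
  invariants in every linear representation. We show that over the
  integers this never happens: every infinite subgroup of $\GL_n(\ZZ)$
  has a representation over $\ZZ$ whose ring of invariants is not
  finitely generated. We also prove a converse of Seshadri's finiteness
  theorem: a smooth affine group scheme over $\ZZ$ with connected fibers
  is reductive if and only if all its representations over rings of
  algebraic integers have finitely generated invariants. Weitzenb\"ock's
  theorem on the additive group fails over $\ZZ$ itself.
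\end{abstract}

\section*{Introduction}

Hilbert's fourteenth problem asks whether rings of invariants are finitely
generated. Over a field, the answer is positive for reductive groups and,
by Weitzenb\"ock~\cite{Wei}, for linear actions of the additive group $\Ga$
in characteristic~$0$. Nagata~\cite{Nag} found the first counterexample.
Mukai~\cite{Muk} gave one for $\Ga^3$, Totaro~\cite{Tot} carried this over
to all fields, and the recent preprint~\cite{GaGa} gives one for $\Ga^2$.
(For $\Ga$ in positive characteristic see~\cite{Bun,Mag}.)
Popov~\cite{Pop} proved that only reductive groups have finitely generated
invariants on all affine varieties, but Weitzenb\"ock's theorem shows that
linear actions alone do not detect reductivity. Hilbert~\cite{Hil} also
posed the refinement of his problem in which all polynomials have integer
coefficients. Here there are two classical finiteness theorems: that of
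Noether~\cite{Noe} for finite groups, and that of Seshadri~\cite{Ses} for
reductive group schemes (see also~\cite{FvdK}).

Our starting point is Kemper's paper~\cite{Kem}, completed by Kemper and
Trung~\cite{KT}, which carries the equality of Krull dimension and
transcendence degree from fields to ground rings such as $\ZZ$. It treats
arbitrary subalgebras of finitely generated algebras, and so it applies to
rings of invariants over $\ZZ$. Kemper refers to Nagata's example for the
fact that these need not be finitely generated \cite[Example~3.3]{Kem}.
That example and its successors already fail over a field. In Kemper's
theory, however, a prime number counts as a transcendental element. One
may therefore suspect that a prime can destroy finite generation by
itself, and ask for which groups it does.

We show that it does so for every infinite linear group. More precisely, a
group has finitely generated invariants in all its representations over
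$\ZZ$ if and only if all these representations have finite image. Thus
Noether's theorem is the only finiteness theorem of its kind. This includes
the infinite cyclic group and $\SL_2(\ZZ)$, for which we obtain
representations whose invariants are finitely generated over every field
but not over $\ZZ$. We know of no earlier examples of this sort. For smooth
group schemes with connected fibers we show that linear representations
over rings of algebraic integers do detect reductivity. So Seshadri's
theorem is optimal as well, and Weitzenb\"ock's theorem has no arithmetic
counterpart.

Section~\ref{sMain} sets up the notation and states the main result
(Theorem~\ref{tMain}). In Section~\ref{sProof} it is derived from a single
statement over a discrete valuation ring (Theorem~\ref{tLocal}).
Section~\ref{sApp} gives some consequences and ends with an open question.

Several ideas in the proof come from earlier work. The source of infinite
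generation is a rational surface with infinitely many $(-1)$-curves, as in
the work of Nagata and Mukai, and we use Totaro's examples of such surfaces
over finite fields. Roberts~\cite{Rob} used the device of placing a
reducible configuration among the branches of an irreducible variety.
Proposition~\ref{pTransfer} is an integral form of the transfer principle
(see~\cite{Gro}), and the quasi-affine quotient in its proof is also used
by Pappas and Rapoport~\cite{PR}. The closest earlier result is the
counterexample of Daigle and Freudenburg~\cite{DF}. After homogenization it
is a linear $\Ga$-action over $k[x]$, with $k$ a field of
characteristic~$0$. Its analog in positive characteristic has finitely
generated invariants~\cite{DM}.

\section{Invariants of lattices} \label{sMain}

Rings are commutative, and group schemes are affine and of finite type. A
\emph{representation over $R$} of a group $\Gamma$ is a homomorphism
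$\Gamma \to \GL_n(R)$, and that of a group scheme $\cG$ is a homomorphism
$\cG \to \GL_{n,R}$. Its ring of invariants is $R[x_1,\ldots,x_n]^\Gamma$
or $R[x_1,\ldots,x_n]^\cG$, respectively. The following notation covers
both cases.

\begin{defi} \label{dLattice}
  Let $R$ be a Dedekind domain with field of fractions $K \ne R$.
  \begin{enumerate}
  \item[(a)] A \emph{lattice} in a finite-dimensional $K$-vector space $V$
    is a finitely generated $R$-submodule $\Lambda$ that spans $V$. We
    write $R[\Lambda] \subseteq K[V]$ for the symmetric algebra of the dual
    of $\Lambda$. A \emph{$\cG$-lattice} is a lattice with a linear action
    of the group scheme $\cG$.
  \item[(b)] If an algebraic group $G$ over $K$ acts linearly on $V$, we
    set
    \[
    R[\Lambda]^G := R[\Lambda] \cap K[V]^G .
    \]
    No compatibility between $G$ and $\Lambda$ is required.
  \item[(c)] We call $R$ \emph{arithmetic} if it is finitely generated as
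    a $\ZZ$-algebra.
  \end{enumerate}
\end{defi}

The arithmetic rings are the rings of $S$-integers in global fields, such
as $\ZZ$, $\ZZ[1/2]$ and $\FF_p[x]$. They have infinitely many maximal
ideals, all with finite residue field.

\begin{ex} \label{exLattice}
  \begin{enumerate}
  \item[(1)] If $\Gamma \subseteq \GL(\Lambda)$ has Zariski closure $G$ in
    $\GL(V)$, then $R[\Lambda]^\Gamma = R[\Lambda]^G$. If a flat group
    scheme $\cG$ with generic fiber $G$ acts on $\Lambda$, then
    $R[\Lambda]^\cG = R[\Lambda]^G$.
  \item[(2)] On the lattice $\Lambda$ of integral binary forms of a given
    degree, $\SL_2(\ZZ)$ therefore has the same invariants as the group
    scheme $\SL_2$, and these are finitely generated. But the group
    preserves more lattices than the group scheme does. In degree $p+1$, an
    example is $p\Lambda + \ZZ\,(x^p y - x y^p)$. Our counterexamples are
    lattices of this type.
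  \end{enumerate}
\end{ex}

The ring $R[\Lambda]^G$ is the kernel of an $R$-linear map $R[\Lambda] \to
K[G] \otimes K[V]$, so its formation commutes with localization of $R$. If
$\Lambda = \Lambda_1 \oplus \Lambda_2$ and both summands span $G$-stable
subspaces, then $R[\Lambda_1]^G$ is a retract, and hence a quotient, of
$R[\Lambda]^G$.

We can now state the main result.

\begin{theorem} \label{tMain}
  Let $R$ be an arithmetic ring, for example $R = \ZZ$.
  \begin{enumerate}
  \item[(a)] Let $\Gamma$ be a group. All representations of $\Gamma$ over
    $R$ have finitely generated rings of invariants if and only if all of
    them have finite image.
  \item[(b)] Let $\cG$ be a smooth group scheme over $R$ with connected
    fibers. Then $\cG$ is reductive if and only if the following holds:
    whenever $R'$ is the integral closure of $R$ in a finite extension of
    $\Quot(R)$, all representations of $\cG_{R'}$ over $R'$ have finitely
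    generated rings of invariants.
  \item[(c)] The group scheme $\Ga$ has a representation over $R$ whose
    ring of invariants is not finitely generated. This holds more generally
    for every Dedekind domain $R$ that has a nonzero prime ideal with
    perfect residue field.
  \end{enumerate}
\end{theorem}

The positive halves of~(a) and~(b) are the theorems of Noether and
Seshadri. Noether's theorem says that a finite group acting on a finitely
generated algebra over a Noetherian ring has finitely generated invariants.
Seshadri's \cite[Theorem~2]{Ses} says the same for a representation of a
reductive group scheme over a universally Japanese Noetherian ring, in
particular over an arithmetic ring. We have to prove the converses
and~(c).

\section{Proof of the main result} \label{sProof}

Until the proof of Theorem~\ref{tLocal} is complete, $R$ denotes a discrete
valuation ring with uniformizer $\pi$, valuation $v$, field of fractions
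$K$ and residue field $k$. For a lattice $\Lambda$ and a subspace $P
\subseteq \Lambda_k := \Lambda/\pi\Lambda$, we write $\Lambda(P)$ for the
preimage of $P$ in $\Lambda$. All parts of Theorem~\ref{tMain} will follow
from the next result.

\begin{theorem} \label{tLocal}
  Assume that $k$ is perfect. Let $\cG$ be a smooth group scheme over $R$
  with generic fiber $G$. Let $H \subseteq \cG_k$ be a smooth closed
  subgroup such that $H(\kb)$ has index at least~$9$, possibly infinite, in
  $\cG(\kb)$. Then there are a $\cG$-lattice $\Lambda$ and an $H$-stable
  subspace $P \subseteq \Lambda_k$ such that $R[\Lambda(P)]^G$ is not a
  finitely generated $R$-algebra.
\end{theorem}

The proof has three steps. First we find nine lattices such that the
polynomials integral on all of them do not form a finitely generated
algebra. Then we pass from invariants to polynomials that are integral on
all translates of one lattice. Finally we construct a lattice whose
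translates reproduce, locally, the nine lattices of the first step.

We begin by interpreting integrality on $\Lambda(P)$ as a vanishing
condition. If $k$ is algebraically closed, each $z \in \Lambda_k$ defines a
maximal ideal $\fm_z \subset R[\Lambda]$, which contains $\pi$. For a
subset $Y \subseteq \Lambda_k$ we then set
\[
J_m(Y) := \bigcap_{z \in Y} \fm_z^m \qquad \text{and} \qquad
B(Y) := \bigcup_{m \ge 0} \pi^{-m} J_m(Y).
\]

\begin{lemma} \label{lTube}
  If $k$ is algebraically closed and $Y$ is a union of subspaces $P_i
  \subseteq \Lambda_k$, then $B(Y) = \bigcap_i R[\Lambda(P_i)]$.
\end{lemma}

\begin{proof}
  It suffices to show for a single subspace $P$, for $f \in R[\Lambda]$ and
  for $m \ge 0$ that $\pi^{-m} f \in R[\Lambda(P)]$ if and only if $f \in
  J_m(P)$. Choose coordinates $x = (x_1,\ldots,x_r)$ and $y =
  (y_1,\ldots,y_s)$ on $\Lambda$ such that $P$ is given by $y = 0$. Then
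  $R[\Lambda(P)] = R[x,y/\pi]$. So the first condition means $f \in I^m$,
  where $I := (\pi,y) \subset R[x,y]$. Clearly $I^m \subseteq J_m(P)$.

  Now let $f \in I^j \setminus I^{j+1}$ with $j < m$. Then
  \[
  f \equiv \sum_{|\alpha| \le j} c_\alpha(x)\, \pi^{j-|\alpha|} y^\alpha
  \pmod{I^{j+1}},
  \]
  where some $c_\alpha$ is nonzero modulo $\pi$. Choose $z \in P$ at which
  this $c_\alpha$ does not vanish. Since $\pi$ and the $y_i$ are part of a
  regular system of parameters at $z$, we get $f \notin \fm_z^{j+1}$.
\end{proof}

Call nine distinct points $p_1,\ldots,p_9 \in \PP^2(k)$ \emph{admissible}
if the blow-up of $\PP^2_\kb$ at these points contains infinitely many
$(-1)$-curves. By Totaro \cite[Sections~2--4]{Tot}, admissible points exist
over every algebraically closed field, and over $\FF_p$ for $p > 23$. Given
such points, let $\Omega := R^3 \oplus R^9$, with coordinates $w =
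(w_0,w_1,w_2)$ and $t = (t_1,\ldots,t_9)$. Define subspaces
\[
W_j := \{(w,t) \in \Omega_k \mid w \text{ lies on the line representing }
p_j, \ t_j = 0\} \qquad (1 \le j \le 9).
\]

\begin{prop} \label{pNine}
  The $R$-algebra $B_0 := \bigcap_{j=1}^9 R[\Omega(W_j)]$ is not finitely
  generated.
\end{prop}

\begin{proof}
  Lift each $p_j$ to a point $\tilde p_j \in \PP^2(R)$. After a linear
  change of the $w_i$ that moves $\tilde p_j$ to $(1:0:0)$, we have
  \begin{equation} \label{eqCoord}
    R[\Omega(W_j)] = R\bigl[w_0,\ w_1/\pi,\ w_2/\pi,\ t_j/\pi,\ t_i \
    (i \ne j)\bigr].
  \end{equation}
  So $B_0$ is graded by the degree in $w$ and the degrees in the $t_j$. A
  nonzero homogeneous element of $K[w,t]$ has the form
  \[
  F = \pi^{-m}\, t_1^{a_1} \cdots t_9^{a_9}\, f(w),
  \]
  where $m \in \ZZ$ and $f \in R[w]$ is a form, of degree $e$ say, with
  nonzero reduction $\bar f$. By~\eqref{eqCoord}, $F$ lies in
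  $R[\Omega(W_j)]$ if and only if each term $c\, w_0^{i_0} w_1^{i_1}
  w_2^{i_2}$ of $f$, in the coordinates chosen for $j$, satisfies
  \begin{equation} \label{eqMult}
    v(c) + i_1 + i_2 \ge m - a_j .
  \end{equation}

  Let $Z$ be the blow-up of $\PP^2_\kb$ at the $p_j$, with exceptional
  curves $E_j$, and let $L$ be the pullback of a line. We attach to $F$ the
  divisor class
  \[
  \delta(F) := eL - \sum_{j=1}^9 (m - a_j) E_j .
  \]
  Gauss's lemma gives $\delta(FF') = \delta(F) + \delta(F')$. If $F \in
  B_0$, then by~\eqref{eqMult} the form $\bar f$ has multiplicity at least
  $m - a_j$ at $p_j$. So in this case $\delta(F)$ is effective.

  Let $C \subset Z$ be a $(-1)$-curve other than the $E_j$, of class $eL -
  \sum m_j E_j$. Then $e > 0$, $m_j \ge 0$, $\sum m_j^2 = e^2 + 1$ and
  $\sum m_j = 3e - 1$. Hence
  \[
  \sum_{j=1}^9 \binom{m_j+1}{2} = \binom{e+2}{2} - 1 .
  \]
  So there is a nonzero form $f$ of degree $e$ over $K$ with multiplicity
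  at least $m_j$ at each $\tilde p_j$. Scale it so that $f \in R[w]$ and
  $\bar f \ne 0$. With $m := \max_j m_j$ and $a_j := m - m_j$,
  condition~\eqref{eqMult} holds, and we obtain an element $F_C \in B_0$
  with $\delta(F_C) = [C]$.

  Suppose that $B_0$ is generated by nonzero homogeneous elements
  $F_1,\ldots,F_r$. Then $F_C$ is an $R$-linear combination of monomials in
  the $F_i$ that have the same multidegree as $F_C$. For at least one of
  these monomials, say $\prod F_i^{n_i}$, the exponent $m'$ of $\pi^{-1}$
  satisfies $m' \ge m$. It follows that
  \[
  [C] = \sum_{i=1}^r n_i\, \delta(F_i) + (m' - m) \sum_{j=1}^9 E_j .
  \]
  Since $C$ is irreducible and $C^2 < 0$, it is the only effective divisor
  in its class. All classes on the right are effective, so $[C] =
  \delta(F_i)$ for some $i$. This is impossible for infinitely many curves
  $C$.
\end{proof}

The following example shows the mechanism of the proof in the simplest
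case, that of a finite group which does not preserve the lattice.

\begin{ex} \label{exCyclic}
  Let the cyclic group $G$ of order~$9$ act on $K^9 \oplus (\Omega \otimes
  K)^9$ by permuting the nine components of both summands cyclically. Write
  the coordinates as $(x_1,\ldots,x_9;\omega_1,\ldots,\omega_9)$, and let
  \[
  \Lambda := R^9 \oplus \Omega(W_1) \oplus \cdots \oplus \Omega(W_9).
  \]
  For $F \in R[\Lambda]^G$, the polynomial
  $F(1,0,\ldots,0;\omega,0,\ldots,0)$ lies in every $R[\Omega(W_j)]$,
  because invariance allows us to move $\omega$ to the $j$th place. Every
  $b \in B_0$ arises in this way, from $F = \sum_j x_j\, b(\omega_j)$. So
  $B_0$ is a quotient of $R[\Lambda]^G$, which is therefore not finitely
  generated.
\end{ex}

For the second step we need Chevalley's description of subgroups as
stabilizers, in a form that keeps track of lattices. For a free module $M$
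of finite rank, let $F_a(M)$ be the module of polynomials of degree at most
$a$ on $\End(M)$. The group $\GL(M)$ acts on it by $(gf)(x) = f(g^{-1}x)$.

\begin{lemma} \label{lChevalley}
  Let $\cH \subseteq \SL(M)$ be a flat closed subgroup scheme over a field
  or a discrete valuation ring. Then $\cH$ is the scheme-theoretic
  stabilizer in $\GL(M)$ of a direct summand of rank one in an exterior
  power of some $F_a(M)$.
\end{lemma}

\begin{proof}
  Let $I$ be the ideal of the closed subscheme $\cH \subseteq \End(M)$, and
  choose $a$ such that $I_a := I \cap F_a(M)$ generates $I$. By flatness,
  $I_a$ is an $\cH$-stable direct summand of $F_a(M)$. If a point $g$ of
  $\GL(M)$ with values in any algebra stabilizes $I_a$, then $f(g) =
  (g^{-1}f)(1) = 0$ for all $f \in I_a$, so $g$ lies in $\cH$. Now take the
  top exterior power of $I_a$.
\end{proof}

A flat group scheme $\cG$ over $R$ is a closed subgroup scheme of some
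$\GL(M)$. After adding the inverse of the determinant as a summand, we may
assume $\cG \subseteq \SL(M)$. We fix such an embedding. Let $G$ be the
generic fiber of $\cG$. For any lattice $\Lambda'$ in a $G$-module $V$, we
set
\[
R[\cG\Lambda'] := \{F \in K[V] \mid \text{the function } (g,x) \mapsto
F(gx) \text{ lies in } R[\cG] \otimes R[\Lambda']\}.
\]
This is the algebra of polynomials that are integral on all translates of
$\Lambda'$.

\begin{prop} \label{pTransfer}
  For every flat group scheme $\cG$ over $R$ there is a $\cG$-lattice
  $\Lambda_0$ with the following property. If $\Lambda'$ is a lattice in a
  $G$-module $V$ and $R[\Lambda_0 \oplus \Lambda']^G$ is finitely
  generated, then so is $R[\cG\Lambda']$.
\end{prop}

\begin{proof}
  By Lemma~\ref{lChevalley}, $\cG$ is the stabilizer of a direct summand
  $R\xi$ in a $\GL(M)$-lattice $N$. It acts on $\xi$ by a character $\chi$.
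  We embed $\cG$ into $\cL := \GL(M) \times \Gm \times \Gm$ by $g \mapsto
  (g,\chi(g)^{-1},\chi(g))$. Then $\cG$ is the stabilizer of $(\xi,1)$ for
  the action of $\cL$ on $N \oplus R$ given by
  \[
  (l,a,b) \cdot (x,c) := \bigl(a\, lx,\ ab \det(l)\, c\bigr).
  \]
  By Anantharaman \cite[Th\'eor\`eme~4.C]{Ana}, the fppf quotient of a
  group scheme of finite type over $R$ by a flat closed subgroup scheme is
  a scheme. So $Q := \cG \backslash \cL$ is a scheme of finite type, and
  $\cL \to Q$ is a $\cG$-torsor. The map $l \mapsto l^{-1} \cdot (\xi,1)$
  induces a monomorphism from $Q$ to the affine space $N \oplus R$. By
  Zariski's main theorem, $Q$ is quasi-affine.

  Let $\Lambda_0 := \End(M) \oplus R \oplus R$, with $\cG$ acting by left
  multiplication. Then $\cL$ is the open subset of $\Lambda_0$ on which the
  invariant $u_0 := ab\det(l)$ is invertible. Choose a function $u$ on $Q$
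  whose nonvanishing locus is an affine scheme $\Spec(S_0)$ containing the
  image of $1 \in \cL(R)$. Multiplying by a power of $u_0$, we may assume
  $u \in u_0 R[\Lambda_0]$. Set $S := R[\Lambda_0][u^{-1}]$. Since
  $\Spec(S) \to \Spec(S_0)$ is a torsor, $S$ is flat over $S_0$, and
  \begin{equation} \label{eqTorsor}
    S \otimes_{S_0} S \cong S \otimes_R R[\cG],
  \end{equation}
  compatibly with the actions of $\cG$ on the second factors.

  Let $A := R[\Lambda_0 \oplus \Lambda']^G[u^{-1}]$. This is the algebra of
  those elements of $S \otimes_R R[\Lambda']$ that are $G$-invariant over
  $K$, so it is the kernel of an $S_0$-linear map. Let $B$ be the algebra
  of those elements of $R[\cG] \otimes_R R[\Lambda']$ that are
  $G$-invariant over $K$. As $S$ is flat over both $S_0$ and $R$,
  \eqref{eqTorsor} gives an isomorphism of $S$-algebras
  \[
  S \otimes_{S_0} A \cong S \otimes_R B .
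  \]
  If $A$ is finitely generated, then $S \otimes_R B$ is finitely generated
  over $S$. Applying the evaluation map $S \to R$ at $1$, we see that $B$
  is finitely generated over $R$. Finally, the invariant functions on $G
  \times V$ are the functions $(g,x) \mapsto F(g^{-1}x)$ with $F \in K[V]$.
  Hence $B \cong R[\cG\Lambda']$.
\end{proof}

The third step starts with a construction over $\kb$. It produces a
subspace $P$ such that the union of the translates of $P$ retracts, on an
\'etale cover, onto a given union of nine subspaces.

\begin{lemma} \label{lBranches}
  Let $\cG$ and $H$ be as in Theorem~\ref{tLocal}. Let $W$ be a
  finite-dimensional $\kb$-vector space with trivial action, and let
  $W_1,\ldots,W_9$ be subspaces. Then there exist
  \begin{itemize}
  \item $\cG$-lattices $\Lambda_1$ and $D$, and an $H(\kb)$-stable subspace
    $P \subseteq (\Lambda_1)_\kb \oplus (D_\kb \otimes W)$,
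  \item a principal open subset $O \subseteq (\Lambda_1)_\kb$ and a finite
    \'etale cover $O' \to O$, where $\kb[O'] = \kb[O][T]/(\varphi)$ with
    $\varphi$ monic,
  \item a point $y' \in O'$ with image $y \in O$, a vector $s \in D_\kb$,
    and a morphism $\lambda \colon O' \to D_\kb^*$ with $\lambda(y')(s) =
    1$,
  \end{itemize}
  such that $Y := \cG(\kb) \cdot P$ has the following properties.
  \begin{enumerate}
  \item[(i)] If $\omega \in \bigcup_j W_j$, then $(y, s \otimes \omega) \in
    Y$.
  \item[(ii)] If $(\sigma,x) \in Y$ and $\sigma' \in O'$ lies over
    $\sigma$, then $(\lambda(\sigma') \otimes \id_W)(x) \in \bigcup_j W_j$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We work over $\kb$ and identify groups and varieties with their sets of
  points. The homogeneous space $X := \cG_\kb/H$ is smooth of pure
  dimension $d \ge 0$ and has at least nine points.
  Lemma~\ref{lChevalley} gives a $\cG$-lattice $N_0$ and a line $\ell
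  \subseteq (N_0)_\kb$ with scheme-theoretic stabilizer $H$. So $gH \mapsto
  g\ell$ embeds $X$ as a locally closed subvariety into the projective
  space of $(N_0)_\kb$. Let $n$ be the degree of its closure. If $d = 0$,
  then $n = |X| \ge 9$. If $d > 0$, we achieve $n \ge 9$ by replacing $N_0$
  and $\ell$ by their ninth tensor powers.

  Set $\Lambda_1 := (N_0^*)^d$, and let $P_1 \subseteq (\Lambda_1)_\kb$
  consist of the $d$-tuples of linear forms that vanish on $\ell$. Thus
  \begin{equation} \label{eqZero}
    \sigma \in gP_1 \quad \Longleftrightarrow \quad \sigma \text{ vanishes
    at the point } gH \in X .
  \end{equation}
  By Bertini's theorem, $d$ general hyperplanes meet the closure of $X$
  transversally in $n$ points, all of which lie in $X$. So the incidence
  variety of pairs $(\sigma,gH)$ satisfying~\eqref{eqZero} is finite
  \'etale of degree $n$ over a nonempty open set $O \subseteq
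  (\Lambda_1)_\kb$. Let $O' \to O$ be the finite \'etale cover that
  parametrizes the orderings of the $n$ zeros. It comes with morphisms
  $z_1,\ldots,z_n \colon O' \to X$ such that
  $z_1(\sigma'),\ldots,z_n(\sigma')$ are the distinct zeros of the image of
  $\sigma'$. A finite \'etale algebra over an infinite field is generated
  by one element. So after shrinking $O$ we may assume that $O$ and $O'$
  have the required form. Choose any $y' \in O'$, let $y$ be its image, and
  write $z_i(y') = c_i H$.

  The cosets $Hc_i^{-1}$ are disjoint closed subsets of $\End(M_\kb)$.
  Hence there are polynomials $\varepsilon_1,\ldots,\varepsilon_n$ such
  that $\varepsilon_i(c_i^{-1}) = 1$ and $\varepsilon_i$ vanishes on
  $Hc_j^{-1}$ for all $j \ne i$. Let $a$ bound their degrees, let $N :=
  F_a(M)^*$, and let $\nu \in N_\kb$ be evaluation at the identity. Then
  $g\nu$ is evaluation at $g$. The $H$-stable subspace
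  \[
  N_i := \operatorname{span}\{hc_j^{-1}\nu \mid h \in H,\ j \ne i\}
  \subseteq N_\kb
  \]
  is annihilated by $\varepsilon_i$, whereas $c_i^{-1}\nu$ is not.
  Therefore $\nu \notin c_i N_i$. The spaces $gN_i$ with $gH \in X$ form a
  subbundle of $X \times N_\kb$. Pull back its annihilator along $z_i$.
  Since $O'$ is affine, the resulting bundle is generated by global
  sections. So there is a morphism $\lambda_i \colon O' \to N_\kb^*$ with
  \begin{equation} \label{eqLambda}
    \lambda_i(y')(\nu) = 1 \qquad \text{and} \qquad
    \lambda_i(\sigma')(gN_i) = 0 \quad \text{whenever } gH = z_i(\sigma').
  \end{equation}

  Now set $D := N^{\otimes n}$, $s := \nu^{\otimes n}$ and $\lambda :=
  \lambda_1 \otimes \cdots \otimes \lambda_n$. Let $P := P_1 \oplus P_2$
  with
  \[
  P_2 := \operatorname{span}\{hc_j^{-1}s \otimes \omega \mid h \in H,\
  1 \le j \le 9,\ \omega \in W_j\}.
  \]
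  If $\omega \in W_j$, then $y \in c_j P_1$ by~\eqref{eqZero} and $s
  \otimes \omega \in c_j P_2$. This proves~(i).

  For~(ii), let $(\sigma,x) \in gP$. By~\eqref{eqZero} we have $gH =
  z_i(\sigma')$ for some $i$. The vector $x$ is a sum of terms $ghc_j^{-1}s
  \otimes \omega$ with $\omega \in W_j$, and
  \[
  \lambda(\sigma')(ghc_j^{-1}s) = \prod_{l=1}^n
  \lambda_l(\sigma')(ghc_j^{-1}\nu).
  \]
  If $j \ne i$, the $i$th factor vanishes by~\eqref{eqLambda}. So the image
  of $x$ lies in $W_i$ if $i \le 9$, and it is zero otherwise.
\end{proof}

We lift this construction to the strict henselization $\tilde R$ of $R$.
As $k$ is perfect, $\tilde R$ is a henselian discrete valuation ring with
uniformizer $\pi$ and residue field $\kb$. Choose admissible points in
$\PP^2(\kb)$, and form $\Omega$, the $W_j$ and $B_0$ over $\tilde R$. Apply
Lemma~\ref{lBranches} to $W = \Omega_\kb$, and set
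\[
\Lambda := \Lambda_1 \oplus D^{12}, \qquad \tilde\Lambda := \Lambda
\otimes_R \tilde R = \tilde\Lambda_1 \oplus \tilde\Lambda_2,
\]
where $\tilde\Lambda_1 := \Lambda_1 \otimes_R \tilde R$ and
$\tilde\Lambda_2 := D \otimes_R \Omega$. Then $P$ is a subspace of
$\Lambda_\kb$.

\begin{prop} \label{pQuotient}
  The algebra $B_0$ is a quotient of $\tilde R[\cG\tilde\Lambda(P)]$.
\end{prop}

\begin{proof}
  Since $\cG$ is smooth, $\cG_\kb$ is reduced and $\cG(\tilde R) \to
  \cG(\kb)$ is surjective. So a function on the generic fiber with integral
  values on $\cG(\tilde R)$ lies in $\tilde R[\cG]$. Together with
  Lemma~\ref{lTube}, this gives
  \[
  \tilde R[\cG\tilde\Lambda(P)] = \bigcap_{g \in \cG(\kb)} \tilde
  R[\tilde\Lambda(gP)] = B(Y), \qquad B_0 = B(Y_0),
  \]
  where $Y_0 := \bigcup_j W_j$. Lift $y$ and $s$ to vectors $\tilde y$ and
  $\tilde s$ over $\tilde R$, and consider the morphism
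  \[
  \iota \colon \Omega \to \tilde\Lambda, \qquad \omega \mapsto (\tilde y,
  \tilde s \otimes \omega).
  \]
  By Lemma~\ref{lBranches}(i), $\iota^*$ maps $J_m(Y)$ into $J_m(Y_0)$. It
  suffices to show that this map is surjective for each $m$.

  Lift the equation of the complement of $O$ and the monic polynomial
  $\varphi$ to $\tilde R$, and invert the discriminant of the lift
  $\tilde\varphi$. This yields $u \in \tilde R[\tilde\Lambda_1]$ and a
  finite \'etale extension
  \[
  S := \tilde R[\tilde\Lambda_1][u^{-1}] \ \subseteq \ S' :=
  S[T]/(\tilde\varphi)
  \]
  that reduces to $\kb[O] \subseteq \kb[O']$ modulo $\pi$. Evaluation at
  $\tilde y$ is a surjection $S \to \tilde R$. As $\tilde R$ is strictly
  henselian, $S' \otimes_S \tilde R$ is a product of copies of $\tilde R$.
  Let $\theta \colon S' \to \tilde R$ be the projection to the factor that
  belongs to $y'$, and let $e \in S'$ map to the idempotent of this factor.
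  Lift $\lambda$ to an element $\tilde\lambda \in S' \otimes_R D^*$.
  Multiplying it by a unit congruent to~$1$ modulo $\pi$, we may assume
  $\theta(\tilde\lambda)(\tilde s) = 1$.

  Given $b \in J_m(Y_0)$, we define
  \[
  \beta := b \circ (\tilde\lambda \otimes \id_\Omega) \in
  S'[\tilde\Lambda_2], \qquad f := \Tr(e\beta) \in S[\tilde\Lambda_2],
  \]
  where $\Tr$ is the trace of $S'[\tilde\Lambda_2]$ over
  $S[\tilde\Lambda_2]$. The trace commutes with base change, so the choice
  of $e$ and $\tilde\lambda$ gives $\iota^* f = b$.

  Let $z \in Y$ with $u(z) \ne 0$. By Lemma~\ref{lBranches}(ii), every
  point $z'$ of the cover above $z$ is sent into $Y_0$ by $\tilde\lambda
  \otimes \id_\Omega$. Hence $\beta \in \fm_{z'}^m$ for all these $z'$.
  Since the cover is \'etale, it follows that
  \[
  \beta \in \bigcap_{z'} \fm_{z'}^m = \fm_z^m\, S'[\tilde\Lambda_2],
  \qquad \text{and so} \qquad f \in \fm_z^m\, S[\tilde\Lambda_2].
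  \]
  Choose $a$ with $u^a f \in \tilde R[\tilde\Lambda]$. Then $u^{a+m} f$
  lies in $\fm_z^m$ for every $z \in Y$, whether $u$ vanishes at $z$ or
  not. So $u^{a+m} f \in J_m(Y)$. Its image under $\iota^*$ is $u(\tilde
  y)^{a+m}\, b$, and $u(\tilde y)$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tLocal}]
  By Propositions~\ref{pNine} and~\ref{pQuotient}, $\tilde
  R[\cG\tilde\Lambda(P)]$ is not finitely generated. We descend this to
  $R$.

  The subspace $P$ comes from a subspace $P' \subseteq \Lambda_{k'}$ for a
  finite Galois extension $k'$ of $k$. Write $k' = k[T]/(\psi)$ and let $R'
  := R[T]/(\tilde\psi)$, with $\tilde\psi$ a monic lift of $\psi$. We view
  $\Lambda^\sharp := \Lambda \otimes_R R'$ as a $\cG$-lattice over $R$, and
  $P'$ as an $H$-stable $k$-subspace of $\Lambda^\sharp_k = \Lambda_{k'}$.
  Since $R' \otimes_R \tilde R$ is a product of copies of $\tilde R$, we
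  have
  \[
  \Lambda^\sharp(P') \otimes_R \tilde R = \bigoplus_{\tau \in
  \operatorname{Gal}(k'/k)} \tilde\Lambda(P^\tau),
  \]
  and each summand spans a $G$-stable subspace. The formation of
  $R[\cG\Lambda^\sharp(P')]$ commutes with the flat extension $R \to \tilde
  R$. So $\tilde R[\cG\tilde\Lambda(P)]$ is a retract of
  $R[\cG\Lambda^\sharp(P')] \otimes_R \tilde R$, and
  $R[\cG\Lambda^\sharp(P')]$ is not finitely generated. By
  Proposition~\ref{pTransfer}, neither is $R[\Lambda_0 \oplus
  \Lambda^\sharp(P')]^G$. Thus the lattice $\Lambda_0 \oplus
  \Lambda^\sharp$ and the subspace $(\Lambda_0)_k \oplus P'$ have the
  required property.
\end{proof}

We now return to global rings.

\begin{lemma} \label{lGlobal}
  Let $R$ be a Dedekind domain, $\fp$ a nonzero prime ideal, and $\cG$ a
  flat group scheme over $R$ with generic fiber $G$. Let $\Lambda'$ be an
  $R_\fp$-lattice in a $G$-module $V$ such that $R_\fp[\Lambda']^G$ is not
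  finitely generated. Then there is a free $R$-lattice $\Lambda$ in a
  $G$-module such that $R[\Lambda]^G$ is not finitely generated. It is
  $\cG$-stable at all primes other than $\fp$. It is stable under $\cG$, or
  under a subgroup of $\cG(R)$, if $\Lambda'$ is.
\end{lemma}

\begin{proof}
  A finitely generated submodule of an $R[\cG]$-comodule lies in a finitely
  generated subcomodule. So $V$ contains a $\cG$-lattice $\Lambda''$. Take
  the lattice in $V$ whose localization is $\Lambda'$ at $\fp$ and agrees
  with that of $\Lambda''$ at all other primes. Make it free by adding a
  projective module with trivial action. Stability can be checked locally,
  and $R_\fp[\Lambda']^G$ is a retract of $R[\Lambda]^G \otimes_R R_\fp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tMain}(a) and~(c)]
  For~(a), we may assume that $\Gamma$ is an infinite subgroup of
  $\GL_n(R)$. Its Zariski closure $G$ over $\Quot(R)$ has positive
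  dimension, and it is smooth because its rational points are dense. The
  closure $\cG$ of $G$ in $\GL_{n,R}$ is a flat group scheme with $\Gamma
  \subseteq \cG(R)$. It is smooth over $R_\fp$ for all but finitely many
  $\fp$. Fix such a prime, with residue field $k$. The image $H$ of
  $\Gamma$ in $\cG(k)$ is finite, while $\cG(\kb)$ is infinite.
  Theorem~\ref{tLocal} gives a lattice $\Lambda(P)$ over $R_\fp$, which is
  $\Gamma$-stable because $P$ is $H$-stable. Now apply Lemma~\ref{lGlobal}
  and Example~\ref{exLattice}(1).

  For~(c), let $\fp$ have perfect residue field $k$, and let $\pi$ be a
  uniformizer of $R_\fp$. Apply Theorem~\ref{tLocal} to $\Ga$ over $R_\fp$,
  with $H$ trivial. Compose the resulting action on $\Lambda$ with the
  endomorphism $t \mapsto \pi t$ of $\Ga$. The new action has the same
  invariants over the field of fractions. It is trivial on $\Lambda_k$, so
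  it preserves $\Lambda(P)$. Again Lemma~\ref{lGlobal} finishes the proof.
\end{proof}

For part~(b) we use group smoothening \cite[Section~7.1, Theorem~5]{BLR}.
Let $\cG_1$ be a flat affine group scheme of finite type over a discrete
valuation ring, with smooth generic fiber. Then there are a smooth affine
group scheme $\cG_2$ and a homomorphism $\cG_2 \to \cG_1$ that is an
isomorphism on generic fibers, and through which every morphism from a
smooth scheme to $\cG_1$ factors uniquely.

\begin{proof}[Proof of Theorem~\ref{tMain}(b)]
  Suppose that $\cG$ is not reductive, and let $G$ be its generic fiber. A
  nontrivial unipotent radical of the geometric generic fiber spreads out
  to almost all closed fibers. So in any case there is a maximal ideal
  $\fp$, with residue field $k$, such that $\cG_k$ has a unipotent radical
  $U$ of positive dimension. Let $\pi$ be a uniformizer of $R_\fp$. Fix a
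  valuation ring $\mathcal O$ of an algebraic closure of $K := \Quot(R)$
  that dominates $R_\fp$. For a finite extension $K'$ of $K$, the ring $S
  := \mathcal O \cap K'$ is a discrete valuation ring with finite residue
  field. It is a localization of the integral closure $R'$ of $R$ in $K'$.

  Embed $\cG$ into $\GL(M)$ over $R_\fp$. As $U$ is normal and unipotent,
  $M_k$ has a $\cG_k$-stable flag, with $r$ steps say, on whose quotients
  $U$ acts trivially. In a basis of $M$ adapted to this flag, $\cG$ acts by
  block matrices $(g_{ij})_{1 \le i,j \le r}$, where $g_{ij}$ is divisible
  by $\pi$ for $i > j$. Let $K'$ contain an element $\varpi$ with $\varpi^r
  = \pi$. Multiplying the basis vectors in the $j$th block by $\varpi^j$
  gives an $S$-lattice $M'$, on which $\cG_S$ acts by the blocks
  $\varpi^{j-i} g_{ij}$. For $i \ne j$ these are divisible by $\varpi$. So
  $U$ acts trivially on $M'_\kb$, and the image $H_1$ of $\cG_\kb$ in
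  $\GL(M'_\kb)$ has dimension less than $\dim(G)$.

  Let $\cG_1$ be the closure of $G_{K'}$ in $\GL(M')$. It is flat, so its
  special fiber has dimension $\dim(G)$. Hence $\cG_1(\kb)$ contains nine
  points in distinct cosets of $H_1$. By flatness they lift to
  $\cG_1(\mathcal O)$. After enlarging $K'$, we may assume that the lifts
  lie in $\cG_1(S)$.

  Let $\cG_2$ be the smoothening of $\cG_1$. The nine points lift to
  $\cG_2(S)$. Since $\cG_S$ is smooth, $\cG_S \to \cG_1$ factors through a
  homomorphism $\cG_S \to \cG_2$, which is an isomorphism on generic
  fibers. Let $H$ be its image in the special fiber of $\cG_2$. This is a
  smooth closed subgroup that maps into $H_1$, so its index is at
  least~$9$. Theorem~\ref{tLocal}, applied to $\cG_2$ and $H$, gives a
  lattice $\Lambda(P)$ over $S$ whose invariants are not finitely
  generated. It is $\cG_S$-stable because $P$ is $H$-stable.
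  Lemma~\ref{lGlobal} turns it into a representation of $\cG_{R'}$ over
  $R'$.
\end{proof}

\section{Some consequences and a question} \label{sApp}

The failure of finite generation in Theorem~\ref{tMain} need not be visible
over any field.

\begin{cor} \label{cFields}
  Let $\Gamma$ be infinite cyclic or $\SL_r(\ZZ)$ with $r \ge 2$. There is
  a representation $\Gamma \to \GL_n(\ZZ)$ such that
  $F[x_1,\ldots,x_n]^\Gamma$ is finitely generated for every field $F$, but
  $\ZZ[x_1,\ldots,x_n]^\Gamma$ is not. Moreover:
  \begin{enumerate}
  \item[(a)] If $\Gamma$ is cyclic, its generator can be made to act by a
    unipotent matrix, or by a matrix that is diagonalizable over $\mathbb
    C$.
  \item[(b)] If $\Gamma = \SL_r(\ZZ)$ and $p$ is any given prime, one can
    achieve that $\ZZ[1/p][x_1,\ldots,x_n]^\Gamma$ is finitely generated.
  \end{enumerate}
\end{cor}

\begin{proof}
  Realize the cyclic group by
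  $\left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right)$ or
  $\left(\begin{smallmatrix} 2 & 1 \\ 1 & 1 \end{smallmatrix}\right)$.
  Then the Zariski closure $G$ of $\Gamma$ is $\Ga$, a torus, or $\SL_r$.
  The representation constructed for Theorem~\ref{tMain}(a) extends to $G$
  over $\QQ$, which gives~(a). Finite generation in characteristic~$0$
  follows from the theorems of Weitzenb\"ock and Hilbert. In positive
  characteristic, $\Gamma$ acts through a finite group. The group scheme
  $\SL_r$ is smooth at every prime $p$, and by Lemma~\ref{lGlobal} it acts
  on our lattice over $\ZZ[1/p]$. So~(b) follows from Seshadri's theorem.
\end{proof}

\begin{ex} \label{exDerivation}
  Differentiating the action from Theorem~\ref{tMain}(c) for $R = \ZZ$
  gives a nilpotent integer matrix $(a_{ij})$ such that the kernel of the
  derivation
  \[
  \sum_{i,j} a_{ij}\, x_j\, \frac{\partial}{\partial x_i}
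  \]
  on $\ZZ[x_1,\ldots,x_n]$ is not finitely generated. Over $\QQ$, the
  kernel of every such derivation is finitely generated.
\end{ex}

Hilbert's problem with integer coefficients also makes sense for a group of
rational matrices. In this form it fails even for finite groups.

\begin{cor} \label{cFinite}
  Every finite group $G$ of order at least~$9$ has a representation $G \to
  \GL_n(\QQ)$ such that $\ZZ[x_1,\ldots,x_n] \cap \QQ[x_1,\ldots,x_n]^G$ is
  not finitely generated.
\end{cor}

\begin{proof}
  Apply Theorem~\ref{tLocal} to the constant group scheme $G$ over
  $\ZZ_{(p)}$, with $H$ trivial, and use Lemma~\ref{lGlobal}.
\end{proof}

\begin{rem} \label{rDim}
  The rings of invariants $A \subseteq \ZZ[x_1,\ldots,x_n]$ found here are
  graded with $A_0 = \ZZ$, so they are not Noetherian. They still have the
  expected dimension. Indeed, by Giral \cite[Proposition~2.1(b)]{Gir} there
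  is a nonzero $a \in A$ such that $A[a^{-1}]$ is finitely generated. By
  \cite[Corollary~3.2]{Kem}, passing from a finitely generated ring to a
  subring does not increase the dimension. Therefore
  \[
  \dim(A) = \dim\bigl(A[a^{-1}]\bigr) = 1 + \trdeg_\QQ \Quot(A).
  \]
  By Theorem~\ref{tMain}(a), the non-Noetherian case of the dimension
  theory in~\cite{Kem,KT} thus arises for every infinite subgroup of
  $\GL_n(\ZZ)$.
\end{rem}

In Theorem~\ref{tMain}(b) we allowed finite extensions of the ground ring.
No extension is needed if, over some $R_\fp$, the group scheme $\cG$ maps
to a smooth model of its generic fiber so that the image of its special
fiber has index at least~$9$. This is the case for $\Ga$, for example. In
general our proof produces such a model only after a ramified extension,
and we leave the following open.

\begin{question}
  Let $\cG$ be a smooth group scheme over $\ZZ$ with connected fibers, and
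  suppose that all its representations over $\ZZ$ have finitely generated
  rings of invariants. Is $\cG$ reductive?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ana} S.~Anantharaman, \emph{Sch\'emas en groupes, espaces
  homog\`enes et espaces alg\'ebriques sur une base de dimension~1}, M\'em.
  Soc. Math. France \textbf{33} (1973), 5--79.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron
  Models}, Springer, Berlin, 1990.

\bibitem{Bun} D.~Bunnett, \emph{Weitzenb\"ock's theorem in arbitrary
  characteristic}, arXiv:2611.34749.

\bibitem{DF} D.~Daigle, G.~Freudenburg, \emph{A counterexample to Hilbert's
  fourteenth problem in dimension~5}, J. Algebra \textbf{221} (1999),
  528--535.

\bibitem{DM} E.~Dufresne, A.~Maurischat, \emph{On the finite generation of
  additive group invariants in positive characteristic}, J. Algebra
  \textbf{324} (2010), 1952--1963.

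\bibitem{FvdK} V.~Franjou, W.~van der Kallen, \emph{Power reductivity over
  an arbitrary base}, Doc. Math., Extra Volume Suslin (2010), 171--195.

\bibitem{Gir} J.~M.~Giral, \emph{Krull dimension, transcendence degree and
  subalgebras of finitely generated algebras}, Arch. Math. \textbf{36}
  (1981), 305--312.

\bibitem{Gro} F.~D.~Grosshans, \emph{Algebraic Homogeneous Spaces and
  Invariant Theory}, Lecture Notes in Math. 1673, Springer, Berlin, 1997.

\bibitem{Hil} D.~Hilbert, \emph{Mathematical problems}, Bull. Amer. Math.
  Soc. \textbf{8} (1902), 437--479.

\bibitem{GaGa} \emph{Hilbert's 14th problem for $\Ga \times \Ga$},
  preprint, arXiv:2612.09366.

\bibitem{Kem} G.~Kemper, \emph{The transcendence degree over a ring}, arXiv
  preprint, September 2011.

\bibitem{KT} G.~Kemper, N.~V.~Trung, \emph{Krull dimension and monomial
  orders}, J. Algebra \textbf{399} (2014), 782--800.

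\bibitem{Mag} S.~Maguire, \emph{Invariant rings of $\Ga$-representations
  are not always finitely generated in positive characteristic},
  arXiv:2509.15431.

\bibitem{Muk} S.~Mukai, \emph{Counterexample to Hilbert's fourteenth
  problem for the 3-dimensional additive group}, RIMS preprint 1343, Kyoto,
  2001.

\bibitem{Nag} M.~Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J.
  Math. \textbf{81} (1959), 766--772.

\bibitem{Noe} E.~Noether, \emph{Der Endlichkeitssatz der Invarianten
  endlicher linearer Gruppen der Charakteristik~$p$}, Nachr. Ges. Wiss.
  G\"ottingen (1926), 28--35.

\bibitem{PR} G.~Pappas, M.~Rapoport, \emph{Twisted loop groups and their
  affine flag varieties}, Adv. Math. \textbf{219} (2008), 118--198.

\bibitem{Pop} V.~L.~Popov, \emph{On Hilbert's theorem on invariants},
  Soviet Math. Dokl. \textbf{20} (1979), 1318--1322.

\bibitem{Rob} P.~Roberts, \emph{A prime ideal in a polynomial ring whose
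  symbolic blow-up is not Noetherian}, Proc. Amer. Math. Soc. \textbf{94}
  (1985), 589--592.

\bibitem{Ses} C.~S.~Seshadri, \emph{Geometric reductivity over arbitrary
  base}, Adv. Math. \textbf{26} (1977), 225--274.

\bibitem{Tot} B.~Totaro, \emph{Hilbert's fourteenth problem over finite
  fields, and a conjecture on the cone of curves}, Compos. Math.
  \textbf{144} (2008), 1176--1198; section numbers refer to
  arXiv:0808.0695.

\bibitem{Wei} R.~Weitzenb\"ock, \emph{\"Uber die Invarianten von linearen
  Gruppen}, Acta Math. \textbf{58} (1932), 231--293.

\end{thebibliography}

\end{document}
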